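\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\def\R{{\mathcal R}}
\def\N{{\mathbb N}}

\begin{document}

\title{Asymptotic dimension of minor-closed families\\ without the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Liu states that every proper minor-closed family of graphs has asymptotic dimension at most 2.
The earlier proofs known to us all rest on the structure theorem of Robertson and Seymour.
We give a short proof from first principles.
It cuts the graph along unions of boundedly many shortest paths, and uses the fact that such unions are 1-dimensional.
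Small changes to the argument recover the same bound for the Assouad--Nagata dimension, and the bound 1 for graphs of bounded tree-width.
\end{abstract}

\section{Introduction} \label{sec:intro}

Gromov \cite{g} defined asymptotic dimension as a measure of the dimension of a metric space at large scales.
A function $f:{\mathbb R}^+\to{\mathbb R}^+$ is an {\it $n$-dimensional control function} of a metric space if, for every $r>0$, the space can be covered by $n+1$ collections of sets of diameter at most $f(r)$, so that points in different sets of the same collection are more than $r$ apart.
Our graphs are finite, and we regard a graph $G$ as a metric space under its shortest-path distance $d_G$, which may take the value $\infty$.
A class of graphs has {\it asymptotic dimension} at most $n$ if a single function is an $n$-dimensional control function of all its members.

A graph is {\it $H$-minor free} if no sequence of deletions and edge contractions turns it into $H$.
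Ostrovskii and Rosenthal \cite{or} bounded the asymptotic dimension of the $H$-minor free graphs by $4^{|V(H)|}-1$.
Fujiwara and Papasoglu then asked whether the dependence on $H$ is needed.

\begin{question}[\cite{fp}]
Is the asymptotic dimension of the class of $H$-minor free graphs bounded independently of $H$, and if so, by 2?
\end{question}

Bonamy, Bousquet, Esperet, Groenland, Pirot and Scott \cite{bbegps} settled several cases, including $H=K_{3,t}$.
Liu \cite{l} gave the full answer, and the two papers were merged into \cite{bbeglps}.
Our purpose is to give a simpler proof of Liu's theorem.

\begin{theorem}[{\cite[Theorem 1.2]{l}}] \label{minor_intro}
Let $H$ be a graph.
Then the $H$-minor free graphs form a class of asymptotic dimension at most 2.
\end{theorem}

Grids show that 2 cannot be lowered for any non-planar $H$.

The proof in \cite{l,bbeglps} begins with a long induction that glues colorings along a tree-decomposition of bounded adhesion.
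This handles bounded tree-width.
A Hurewicz-type theorem \cite{bdlm,bbegps} then handles bounded layered tree-width.
Finally, the structure theorem of Robertson and Seymour \cite{rs} and a theorem of Dujmovi\'c, Morin and Wood \cite{dmw} on nearly embeddable graphs reduce the general case to a second use of the gluing result.

The proof given here quotes no theorem.
It involves no surfaces, apices or tree-decompositions, and it uses the excluded minor only through the definition of a complete minor.
We know of no earlier proof of Theorem \ref{minor_intro} that avoids the structure theorem.
On the other hand, our constants are very large, and we do not address the algorithmic results of \cite{l}.

Two further known theorems follow from small changes to the argument.
The first says that the control function can be taken linear, that is, the {\it Assouad--Nagata dimension} is at most 2.
This was proved by Distel \cite{di} and by Liu \cite{l2}, in both cases with the structure theorem.
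We state the weighted form of \cite{l2}.

\begin{theorem} \label{an_intro}
For every graph $H$ there is a constant $c$ such that $r\mapsto cr$ is a 2-dimensional control function of every $H$-minor free graph with positive edge lengths.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{l}}] \label{tw_intro}
Every class of graphs of bounded tree-width has asymptotic dimension at most 1.
\end{theorem}

Analogous questions for induced minors and fat minors are studied in a recent preprint of Hickingbotham, Illingworth, Micek and Walczak \cite{himw}; we have not compared our method with theirs.

\section{Sketch of the proof and organization} \label{sec:sketch}

The task is to color an $H$-minor free graph with three colors so that, moving by jumps of length at most $\ell$ within one color, one cannot get far.

\subsection{Cutting along shortest paths}

We try to build a complete minor whose branch sets are unions of a few paths, each a shortest path in the graph left by deleting the earlier ones.
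This idea comes from Andreae's strategy for the game of cops and robbers \cite{a}, and was developed into graph decompositions in \cite{aggnt,hoqrs}.
We call such unions {\it thin}.
A shortest path is 1-dimensional, so thin sets are 1-dimensional by a form of the finite union theorem of Bell and Dranishnikov \cite{bd}.
Section \ref{sec:color} proves the form we need, by the standard argument (see also \cite{bdlm}); it plays the role of \cite[Lemma 4.1]{l}.
Section \ref{sec:thin} treats thin sets.

\subsection{Gluing}

Suppose that 2-dimensional layers are stacked on each other, and that each component beyond a layer is attached to that layer along a thin set.
Section \ref{sec:glue} shows that the union of the layers is 2-dimensional.
At regular intervals we place a wall near the thin sets.
Two colors suffice for a wall, and the spare color lets us prevent every color from crossing it.
Between two walls there are boundedly many layers, and the union theorem applies to them.

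The principle that $n$-dimensional pieces can be glued along $(n-1)$-dimensional boundaries appears in Dranishnikov's work on amalgamated products \cite{dr}.
Our walls are a three-color analogue of the monochromatic buffers in \cite[Lemma 5.1]{l}.

\subsection{The induction}

Section \ref{sec:minor} finds the layers.
Suppose that a component is cut off by a connected thin set $S$.
Then $S$ can serve as one branch set, so the component excludes a smaller complete minor whose branch sets all have neighbors in $S$.
By induction, a 2-dimensional set can be deleted from the component so that every remaining piece that still needs attention has no neighbor in $S$ and is cut off by a new thin set.
The deleted set is the next layer.
This replaces the induction on adhesion in \cite{l}.
Minors attached to prescribed sets have been used in inductions before, for instance in \cite{dhh}.

The proof of Theorem \ref{minor_intro} ends with Section \ref{sec:minor}.
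Section \ref{sec:var} gives the changes needed for Theorems \ref{an_intro} and \ref{tw_intro}.

\section{Weak diameter coloring of subsets} \label{sec:color}

Write $\N$ for the set of positive integers and $[m]$ for $\{1,\dots,m\}$.
From now on, functions named $f$ or $g$ map $\N$ to $\N$.
We identify the components of a graph with their vertex sets.
For $S\subseteq V(G)$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $N_G^{\le r}[S]$ be the set of vertices at distance at most $r$ from $S$.
The distance to the empty set is $\infty$.

Let $X\subseteq V(G)$ and $c:X\to[m]$.
An {\it $\ell$-chain in $G$} is a sequence of vertices of $X$, all of the same color, in which consecutive terms are at distance at most $\ell$ in $G$.
The coloring $c$ is {\it $(\ell,D)$-bounded in $G$} if the two ends of every $\ell$-chain in $G$ are at distance at most $D$ in $G$.
The set $X$ is {\it $(m,f)$-controlled in $G$} if for every $\ell\in\N$ it has an $m$-coloring that is $(\ell,f(\ell))$-bounded in $G$.
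This property passes to subsets of $X$, and it can be checked in each component of $G$ separately.

If $V(G)$ is $(m,f)$-controlled in $G$, then $r\mapsto f(\lceil r\rceil)$ is an $(m-1)$-dimensional control function of $G$.
Indeed, each color gives one collection, in which two vertices lie in the same set when an $\lceil r\rceil$-chain joins them.

\begin{lemma} \label{merge}
Let $A,B$ be disjoint sets of vertices of a graph $G$, and let $c$ be a coloring of $A\cup B$.
If $c|_B$ is $(\ell,D)$-bounded in $G$ and $c|_A$ is $(D+2\ell,D')$-bounded in $G$, then $c$ is $(\ell,D'+2D+2\ell)$-bounded in $G$.
\end{lemma}

\begin{pf}
In an $\ell$-chain, every run of consecutive terms in $B$ has its ends within distance $D$.
So we may assume that the chain meets $A$.
Its terms in $A$ form a $(D+2\ell)$-chain, whose ends are within distance $D+\ell$ of the corresponding ends of the whole chain.
\end{pf}

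For functions $f$ and $g$, put $(f*g)(\ell)=f(g(\ell)+4\ell)+2g(\ell)+4\ell$.

\begin{lemma} \label{union}
Let $X$ be $(m,f)$-controlled in a graph $G$.
\begin{enumerate}
\item For all $r,\ell\in\N$, the set $N_G^{\le r}[X]$ has an $m$-coloring that is $(\ell,f(\ell+2r)+2r)$-bounded in $G$.
\item If $Y$ is $(m,g)$-controlled in $G-X$, then $X\cup Y$ is $(m,f*g)$-controlled in $G$.
\end{enumerate}
\end{lemma}

\begin{pf}
For Statement 1, take an $(\ell+2r,f(\ell+2r))$-bounded $m$-coloring of $X$.
Give each $v\in N_G^{\le r}[X]$ the color of a nearest vertex $\pi(v)$ of $X$.
Then $\pi$ moves vertices by at most $r$ and sends $\ell$-chains to $(\ell+2r)$-chains, which gives the bound.

For Statement 2, fix $\ell$, and let $A=N_G^{\le\ell}[X]$, $B=Y-A$ and $D=g(\ell)$.
Take an $m$-coloring of $B$ that is $(\ell,D)$-bounded in $G-X$.
It is also $(\ell,D)$-bounded in $G$, because a path of length at most $\ell$ starting in $B$ avoids $X$.
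By Statement 1, $A$ has an $m$-coloring that is $(D+2\ell,f(D+4\ell)+2\ell)$-bounded in $G$.
As $X\cup Y\subseteq A\cup B$, Lemma \ref{merge} finishes the proof.
\end{pf}

\section{Thin sets} \label{sec:thin}

A {\it geodesic} in a graph $G$ is either the empty set or the vertex set of a shortest path between two (possibly equal) vertices.
A set is {\it $n$-thin in $G$} if it can be written as $P_1\cup\dots\cup P_n$, where each $P_i$ is a geodesic in $G-\bigcup_{j<i}P_j$.
The following properties are immediate.
\begin{itemize}
\item[(T1)] Geodesics are 1-thin, and $n$-thin sets are $(n+1)$-thin.
\item[(T2)] A set that is $n$-thin in $G$ is $n$-thin in every induced subgraph of $G$ containing it.
\item[(T3)] If $S$ is $n$-thin in $G$ and $S'$ is $n'$-thin in $G-S$, then $S\cup S'$ is $(n+n')$-thin in $G$.
\end{itemize}

\begin{lemma} \label{thin}
For every $n\in\N$ there is a function $g_n$ such that every $n$-thin set in a graph $G$ is $(2,g_n)$-controlled in $G$.
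\end{lemma}

\begin{pf}
Color each vertex $v$ of a geodesic with end $u$ by the parity of $\lfloor d_G(u,v)/\ell\rfloor$.
This integer is constant along an $\ell$-chain, so we may take $g_1(\ell)=\ell$.
By Lemma \ref{union}, we may take $g_n=g_1*g_{n-1}$ for $n\ge2$.
\end{pf}

An {\it $n$-fence in $G$} of a set $C\subseteq V(G)$ is a set $S$ such that $N_G(C)\subseteq S\subseteq V(G)-C$ and $S$ is $n$-thin in $G[S\cup C]$.
A fence need not be thin in $G$ itself.

\section{Gluing along fences} \label{sec:glue}

\begin{lemma} \label{glue}
For every function $f$ and every $n\in\N$ there is a function $f^*$ with the following property.
Let $G$ be a graph, and let $V(G)=V_0\supseteq V_1\supseteq\cdots$ be sets that are eventually empty.
For $i\ge0$, let $G_i=G[V_i]$ and $X_i\subseteq V_i-V_{i+1}$, and suppose that
\begin{itemize}
\item $X_i$ is $(3,f)$-controlled in $G_i$, and
\item every component of $G_{i+1}$ has an $n$-fence in $G$ contained in $X_i$.
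\end{itemize}
Then $X=\bigcup_{i\ge0}X_i$ is $(3,f^*)$-controlled in $G$.
\end{lemma}

\begin{pf}
The second condition gives $N_G(V_{i+1})\subseteq X_i\subseteq V_i$.
Hence
\begin{equation} \label{deep}
d_G(V_{i+t},V(G)-V_i)>t \qquad\text{for all $i\ge0$ and $t\ge1$.}
\end{equation}
It also follows that $G_{i+1}$ is a union of components of $G_i-X_i$.
Put $f_1=f$ and $f_t=f*f_{t-1}$.
By Lemma \ref{union} and induction on $t$,
\begin{equation} \label{slab}
X_i\cup\dots\cup X_{i+t-1}\text{ is $(3,f_t)$-controlled in $G_i$} \qquad\text{for all $i\ge0$ and $t\ge1$.}
\end{equation}

Fix $\ell\in\N$ and let $D=g_n(9\ell)+8\ell$.
For $k\ge0$, let $L_k=G_{\max\{5\ell k-1,0\}}$, let $\delta_k(v)=d_G(v,V(G)-V_{5\ell k})$, and define
\[
W_k=\{v\in X:\ell<\delta_k(v)\le4\ell\},\qquad
A_k=\{v\in X:\delta_k(v)>4\ell,\ \delta_{k+1}(v)\le\ell\}.
\]
We call $W_k$ a {\it wall}.
For $j\in[3]$, its {\it row $j$} consists of its vertices with $j\ell<\delta_k(v)\le(j+1)\ell$.

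For each $v$, the sequence $\delta_0(v),\delta_1(v),\dots$ is non-increasing, starts at $\infty$ and reaches 0.
By \eqref{deep}, $\delta_{k+1}(v)>0$ implies $\delta_k(v)>5\ell$.
So distinct walls are more than $\ell$ apart in $G$.
Moreover, a vertex $v\in X$ lies in $W_k\cup A_k$ exactly when $k$ is the last index with $\delta_k(v)>\ell$.
Thus the sets $W_k$ and $A_k$ partition $X$.

\medskip
\noindent{\bf Claim 1:} Each $W_k$ has a 3-coloring such that color $j$ is absent from row $j$ for all $j\in[3]$, and the ends of every $\ell$-chain in $G$ are within distance $D$ in $L_k$.

\noindent{\bf Proof of Claim 1:}
As $W_0=\emptyset$, assume $k\ge1$.
Let $C$ be a component of $G_{5\ell k}$, and let $S\subseteq X_{5\ell k-1}$ be an $n$-fence of $C$.
The graph $J=G[S\cup C]$ is a subgraph of $L_k$.
A path leaving $C$ does so through $S$, so $W_k\cap C\subseteq N_J^{\le4\ell}[S]$.
By Lemmas \ref{thin} and \ref{union}, $W_k\cap C$ has a coloring with two colors $\alpha,\beta$ that is $(\ell,D)$-bounded in $J$.
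Do this for every $C$.
A path in $G$ of length at most $\ell$ starting in $W_k\cap C$ stays in $C$, since $\delta_k>\ell$ on $W_k$.
So in the resulting 2-coloring of $W_k$, the ends of every $\ell$-chain in $G$ are within distance $D$ in $L_k$.

Now recolor $W_k$ by the following table.
\[
\begin{array}{c|ccc}
 & \text{row 1} & \text{row 2} & \text{row 3}\\ \hline
\alpha & 2 & 1 & 1\\
\beta & 3 & 3 & 2
\end{array}
\]
Color 1 comes only from $\alpha$, and color 3 only from $\beta$.
An $\ell$-chain of color 2 stays in one row, because rows 1 and 3 are more than $\ell$ apart.
So every $\ell$-chain of the new coloring is an $\ell$-chain of the old one.
$\Box$

\medskip
Color the walls as in Claim 1.
By \eqref{deep}, $A_k\subseteq V_{5\ell k}-V_{5\ell k+6\ell}$.
So by \eqref{slab} with $t=7\ell$, we can give $A_k$ a 3-coloring that is $(D+2\ell,D')$-bounded in $L_k$, where $D'=f_{7\ell}(D+2\ell)$.
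Now all of $X$ is colored.
Let $Q$ be an $\ell$-chain in $G$.

\medskip
\noindent{\bf Claim 2:} $Q$ is contained in $W_k\cup A_k\cup W_{k+1}$ for some $k$.

\noindent{\bf Proof of Claim 2:}
There is no $k$ for which $Q$ has both a term with $\delta_k\le\ell$ and a term with $\delta_k>4\ell$.
Otherwise $Q$ would meet all three rows of $W_k$, and one of them lacks the color of $Q$.
So if $Q$ meets $A_k$, then all its terms satisfy $\delta_k>\ell$ and $\delta_{k+1}\le4\ell$, as required.
If $Q$ meets no $A_k$, then it lies in a single wall.
$\Box$

\medskip
Take $k$ as in Claim 2.
All terms of $Q$ satisfy $\delta_k>\ell$, so $Q$ is an $\ell$-chain in $L_k$.
The coloring of $W_k\cup W_{k+1}$ is $(\ell,D)$-bounded in $L_k$ by Claim 1, since the two walls are more than $\ell$ apart and $L_{k+1}\subseteq L_k$.
Apply Lemma \ref{merge} in $L_k$ with $A=A_k$ and $B=W_k\cup W_{k+1}$.
It shows that the ends of $Q$ are within distance $f^*(\ell):=D'+2D+2\ell$ in $L_k$, and hence in $G$.
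This number depends only on $f$, $n$ and $\ell$.
\end{pf}

\section{Application to minor-closed families} \label{sec:minor}

Let $\R$ be a collection of sets.
A set of vertices of a graph is {\it $\R$-full} if it is nonempty, induces a connected subgraph, and meets every member of $\R$.
An {\it $\R$-full $K_q$-model} consists of $q$ disjoint $\R$-full sets, every two of which are joined by an edge.
When $\R=\emptyset$, such a model exists exactly when $K_q$ is a minor.

\begin{lemma} \label{main}
For all integers $p\ge0$ and $q\ge1$ there are a function $f$ and a number $n\in\N$ with the following property.
If $|\R|\le p$ and $G$ is a graph with no $\R$-full $K_q$-model, then there is a set $X\subseteq V(G)$ such that
\begin{enumerate}
\item $X$ is $(3,f)$-controlled in $G$,
\item no component of $G-X$ is $\R$-full, and
\item every component $C$ of $G-X$ with $N_G(C)\ne\emptyset$ has an $\R$-full $n$-fence in $G$ contained in $X$.
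\end{enumerate}
\end{lemma}

\begin{pf}
We use induction on $q$, for all $p$ at once.
If $q=1$, then $G$ has no $\R$-full set and $X=\emptyset$ works.
Let $q\ge2$, and let $f'$ and $n'$ be given by the lemma for $(p+1,q-1)$.
We may assume that $f'\ge g_{p+1}$ and $n'\ge p+1$.

Let $V_0=V(G)$.
For $i=0,1,\dots$ in turn, we put $G_i=G[V_i]$, choose a set $X_i\subseteq V_i$, and let $V_{i+1}$ be the union of the $\R$-full components of $G_i-X_i$.
Our choices will satisfy the following.
\begin{itemize}
\item[(a)] $X_i$ is $(3,f')$-controlled in $G_i$.
\item[(b)] Every component $C$ of $G_i-X_i$ with $N_G(C)\ne\emptyset$ has an $\R$-full $2n'$-fence in $G$ contained in $X_0\cup\dots\cup X_i$.
\item[(c)] Every $\R$-full component $C$ of $G_i-X_i$ satisfies $N_G(C)\ne\emptyset$ and has an $\R$-full $n'$-fence in $G$ contained in $X_i$.
\end{itemize}

\noindent{\bf Choice of $X_0$.}
In each $\R$-full component $K$ of $G$ we build a set $S_K$.
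Start with one vertex of $K$.
For each $R\in\R$ in turn, add a shortest path from $R\cap K$ to the current set.
The new vertices at each step form a geodesic in $G$ minus the current set.
So $S_K$ is $\R$-full and $(p+1)$-thin in $G$.
Let $X_0=\bigcup_K S_K$.
Then (a) holds by Lemma \ref{thin}.
If a component of $G-X_0$ is $\R$-full or has a neighbor, then it lies in one of these components $K$.
It then has a neighbor in $S_K$, and $S_K$ is an $n'$-fence of it by (T1) and (T2).
So (b) and (c) hold.

\medskip
\noindent{\bf Choice of $X_i$ for $i\ge1$.}
Let $K$ be a component of $G_i$.
By (c) for $i-1$, it has an $\R$-full $n'$-fence $S\subseteq X_{i-1}$.
Let $\R'=\R\cup\{N_G(S)\}$.
Then $G[K]$ has no $\R'$-full $K_{q-1}$-model, since adding $S$ to one would give an $\R$-full $K_q$-model in $G$.
Let $X_K$ be the set given by the induction hypothesis for $G[K]$ and $\R'$.
Let $X_i=\bigcup_K X_K$, so that (a) holds.

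Since $\emptyset\ne N_G(K)\subseteq S$, the set $K$ is $\R'$-full, and so $X_K\ne\emptyset$.
Let $C$ be a component of $G[K]-X_K$.
As $G[K]$ is connected, $C$ has a neighbor in $X_K$.
So $C$ has an $\R'$-full $n'$-fence $S'\subseteq X_K$ in $G[K]$.
The set $S\cup S'$ contains $N_G(C)$.
It is $\R$-full because $S'$ meets $N_G(S)$, and it is $2n'$-thin in $G[S\cup S'\cup C]$ by (T2) and (T3).
This proves (b).

Suppose that $C$ is $\R$-full.
It is not $\R'$-full, so it misses $N_G(S)$.
Hence $N_G(C)\subseteq S'$, and $S'$ alone is an $n'$-fence of $C$ in $G$.
This proves (c).

\medskip
\noindent{\bf Conclusion.}
The sets $V_i$ are eventually empty, because every $X_K$ is nonempty.
Let $X=\bigcup_iX_i$.
By (a), (c) and Lemma \ref{glue}, Statement 1 holds with a function $f$ depending only on $f'$ and $n'$.

Let $C$ be a component of $G-X$, and let $i$ be the largest index with $C\subseteq V_i$.
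The component of $G_i-X_i$ containing $C$ is not $\R$-full, by the choice of $i$.
So it is disjoint from $V_{i+1}$, hence from $X$, and therefore it equals $C$.
This gives Statement 2, and (b) gives Statement 3 with $n=2n'$.
\end{pf}

We can now prove Theorem \ref{minor_intro}, which we restate in the language of Section \ref{sec:color}.

\begin{theorem} \label{minor}
For every graph $H$ there is a function $f$ such that $V(G)$ is $(3,f)$-controlled in $G$ for every $H$-minor free graph $G$.
\end{theorem}

\begin{pf}
Apply Lemma \ref{main} with $p=0$, $q=|V(H)|$ and $\R=\emptyset$.
Any component of $G-X$ would be $\R$-full, so $X=V(G)$.
\end{pf}

\section{Two variations} \label{sec:var}

\subsection{Proof of Theorem \ref{an_intro}}

Let edges have arbitrary positive lengths.
It suffices to prove Theorem \ref{minor} in this setting.
Indeed, given $r$, we can then divide all lengths by $r$ and take $\ell=1$, which gives $c=f(1)$.

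Lemmas \ref{merge} and \ref{union} and the coloring of a geodesic in Lemma \ref{thin} hold as written.
We enlarge the class of thin sets.
Keep $g_1(\ell)=\ell$, and for $n\ge2$ let $g_n(\ell)$ be the maximum of $g_{n-1}(\ell)$, $g_{n-1}(\ell+2)+2$, and $(g_a*g_{n-a})(\ell)$ over $a\in[n-1]$.
Now call $S$ {\it $n$-thin in $G$} if it is $(2,g_n)$-controlled in every induced subgraph of $G$ containing $S$.
Lemma \ref{thin}, (T1) and (T2) are clear.
Lemma \ref{union} gives (T3) and one new property:
\begin{itemize}
\item[(T4)] If $S$ is $n$-thin in $G$, then $N_G^{\le1}[S]$ is $(n+1)$-thin in $G$.
\end{itemize}
For (T4), note that $N_J^{\le1}[S]=N_G^{\le1}[S]$ for every induced subgraph $J$ containing $N_G^{\le1}[S]$.

Sections \ref{sec:glue} and \ref{sec:minor} use thin sets only through (T1)--(T3) and Lemma \ref{thin}, and they use unit lengths only to derive \eqref{deep}.
So we need only arrange that the sets $V_i$ in the proof of Lemma \ref{main} satisfy \eqref{deep}.

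In the choice of $X_i$ for $i\ge1$, let $Y$ be the set given by the induction hypothesis for $G[K]$ and $\R'$, and now put $X_K=N_{G[K]}^{\le1}[Y]$.
We check that $X_K$ still satisfies Statements 1--3 for $G[K]$ and $\R'$, with $f'(\ell+2)+2$ in place of $f'(\ell)$ and $n'+1$ in place of $n'$.
Statement 1 follows from Lemma \ref{union}.
Each component $C$ of $G[K]-X_K$ lies in a component $C_0$ of $G[K]-Y$, which gives Statement 2.
As before, $C_0$ has an $\R'$-full $n'$-fence $S_0\subseteq Y$ in $G[K]$.
The set
\[
N^{\le1}_{G[S_0\cup C_0]}[S_0]=S_0\cup(C_0\cap X_K)
\]
is $\R'$-full and contains $N_{G[K]}(C)$.
By (T4) and (T2) it is an $(n'+1)$-fence of $C$ in $G[K]$, which gives Statement 3.
So the construction goes through after increasing $f'$ and $n'$.

If $C$ is $\R$-full, then so is $C_0$, and hence $C_0$ has no neighbor outside $K$.
A path from $C$ must therefore reach $Y$ before it leaves $K$, and this takes length more than 1.
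Consider a path from $V_{j+1}$ to $V(G)-V_j$, where $j\ge1$.
Starting from its last vertex in $V_{j+1}$, we see that its edges in $E(G_j)-E(G_{j+1})$ have total length more than 1.
Summing over $j=i,\dots,i+t-1$ proves \eqref{deep} for $i\ge1$, and the case $i=0$ is vacuous.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{tw_intro}}

Lemma \ref{glue} remains true with two colors in place of three if every fence $S$ has at most $n$ vertices.
Indeed, $S$ is then $(1,g)$-controlled in $G[S\cup C]$ for $g(\ell)=n\ell$.
Using $g$ in place of $g_n$, Claim 1 needs only the color $\alpha$, so the table produces only the colors 1 and 2.
The rest of the proof is unchanged.

Call a set $X\subseteq V(G)$ {\it $w$-narrow in $G$} if there is a chordal graph $F$ on $X$, with clique number at most $w$, such that any two vertices of $X$ joined in $G$ by a path with no internal vertex in $X$ are adjacent in $F$.
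A graph $G$ has tree-width less than $w$ exactly when it is a spanning subgraph of a chordal graph with clique number at most $w$, and then $V(G)$ is $w$-narrow.
So it suffices to show, by induction on $w$, that $w$-narrow sets are $(2,f)$-controlled for some $f$ depending only on $w$.
A 1-narrow set has at most one vertex in each component of $G$, so let $w\ge2$.

Choose a root in each component of $F$, and let $X_i$ be the set of vertices at distance $i$ in $F$ from their root.
We use two standard facts about chordal graphs \cite{kp}: each $F[X_i]$ has clique number less than $w$, and the neighbors in $F$ of any component of $F[\bigcup_{j>i}X_j]$ form a clique in $F[X_i]$.
Let $V_0=V(G)$, and for $i\ge1$ let $V_i$ be the union of the components of $G-\bigcup_{j<i}X_j$ that meet $X$.

The vertices of $X$ on any path of $G$ form a path of $F$.
So the two facts show that $F[X_i]$ witnesses that $X_i$ is $(w-1)$-narrow in $G[V_i]$.
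Similarly, if $C$ is a component of $G[V_{i+1}]$, then $F[C\cap X]$ is connected, and every vertex of $N_G(C)$ lies in $\bigcup_{j\le i}X_j$ and has a neighbor in $C\cap X$ in $F$.
So $N_G(C)$ is a clique of $F[X_i]$, and hence a $w$-fence of $C$ with at most $w$ vertices.
The induction hypothesis and the two-color form of Lemma \ref{glue} complete the proof.
\hfill$\blacksquare$

\end{document}
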